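\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}

\title[Del Pezzo surfaces by induction on the degree]{K-stability of smooth del Pezzo surfaces\\ by induction on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the theorem of Park and Won on the $\delta$-invariants of smooth del Pezzo surfaces from one elementary inequality and an induction on the degree.
\end{abstract}

\maketitle

Throughout, the ground field is algebraically closed and has characteristic zero.

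\section{Introduction}

By a theorem of Tian (\cite{T90}), a smooth complex del Pezzo surface carries a K\"ahler-Einstein metric unless it is the blow-up of $\mathbb{P}^2$ at one or two points. The algebraic side of this theorem, K-stability, can be tested with an invariant due to Fujita and Odaka.

\begin{definition}[\cite{FO18}]
Let $X$ be a smooth Fano variety and let $m$ be a positive integer with $\ell_m=h^0(X,-mK_X)>0$. If $D_1,\ldots,D_{\ell_m}$ are the zero divisors of a basis of $\mathrm{H}^0(X,-mK_X)$, then
\[D=\frac{1}{m\ell_m}\left(D_1+\cdots+D_{\ell_m}\right)\]
is called a divisor of $m$-basis type. Let $\delta_m(X)$ be the largest number $c$ such that $(X,cD)$ is log canonical for all such $D$, and put $\delta(X)=\limsup_m\delta_m(X)$.
\end{definition}

\begin{theorem}[\cite{FO18}]\label{theorem:FO}
A smooth Fano variety $X$ is K-stable if $\delta(X)>1$, and K-semistable if $\delta(X)\geq 1$.
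\end{theorem}

Park and Won (\cite{PW18}) compared $\delta$ with $1$ for every smooth del Pezzo surface. Their main theorem is the following statement, with $\frac{15}{14}$ in place of $\frac{15}{13}$. The purpose of this article is to give a short proof of it.

\begin{maintheorem*}
The following hold for a smooth del Pezzo surface $S$ with $K_S^2=d$.
\begin{itemize}
\item For $d\leq 5$ we have $\delta(S)\geq\frac{15}{13}>\frac{15}{14}$.
\item For $\mathbb{P}^2$, for $\mathbb{P}^1\times\mathbb{P}^1$ and for $d=6$ we have $\delta(S)=1$.
\item For $\mathbb{F}_1$ and for $d=7$ we have $\delta(S)<1$.
\end{itemize}
\end{maintheorem*}

Combined with Theorem~\ref{theorem:FO}, it has the following consequence.

\begin{corollary}
The surfaces in the first statement are K-stable, and those in the second are K-semistable.
\end{corollary}

The proof in \cite{PW18} rests on Newton polygons, an iteration of coordinate changes, and a case study of singular anticanonical curves. Cheltsov and Zhang (\cite{CZ19}) improved the bound for cubic surfaces by computing volumes. Abban and Zhuang (\cite{AZ22}) then developed an adjunction theory for $\delta$ in terms of multigraded linear series. With this theory, the exact values of $\delta(S)$ were found in \cite[\S2]{Calabi}; see also \cite{Ak23}, \cite{De23}. Thus the bounds proved here are known, and $\frac{15}{13}$ is the exact value for $d=5$.

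If exact values are not required, the shortest proof that we can assemble from the literature has three parts. The formula of Blum and Jonsson (\cite{BJ20}) settles the toric surfaces. Points on lines in degrees $3$, $4$, $5$ are treated by \cite[Theorem~3.2]{AZ22}, evaluated through Zariski decompositions. The remaining points are treated by the bound in terms of Seshadri constants of \cite[Lemma~3.2]{AZ23} (generalized in \cite{CFST26}), which depends on the same theory and on the concavity of restricted volumes.

We use none of these results, nor the valuative formula for $\delta$ of \cite{BJ20}. All the lower and upper bounds come directly from the definition through one count of dimensions, Lemma~\ref{lemma:step}. Summed along a segment of nef divisors, it bounds the vanishing of sections of one divisor by that of a smaller one. If a point lies on no line, then the smaller divisor is the anticanonical divisor of the blow-up at the point, and we apply induction on the degree. If it lies on a line, then the smaller divisor comes from $\mathbb{P}^1$, $\mathbb{P}^2$, $\mathbb{P}^1\times\mathbb{P}^1$ or $\mathbb{F}_1$ by projection from the line. We never need to know how many lines pass through the point, or which anticanonical curves are singular there.

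The idea behind Lemma~\ref{lemma:step}, to filter sections along a curve and apply inversion of adjunction, belongs to Abban and Zhuang. The lemma is a crude form of a single step of their refinement. The auxiliary curves are also those familiar from \cite{AZ22}, \cite{AZ23} and \cite{Calabi}, and the contraction in Lemma~\ref{lemma:line} is the one underlying the Zariski decompositions used for lines. What we have not found in the literature is the recursive use of the inequality, with the remainder kept rather than computed, and the resulting induction.

\section{Preliminaries}

Besides Riemann-Roch, Kodaira vanishing and Bertini's theorem, we use only the following classical facts on a smooth del Pezzo surface $S$ of degree $d$ (\cite[Chapter~8]{Do12}).
\begin{itemize}
\item If $d\leq 7$, then $S$ is the blow-up of $\mathbb{P}^2$ at $9-d$ points in general position. Contracting a $(-1)$-curve on $S$ gives a del Pezzo surface.
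\item If $d\geq 3$, then $-K_S$ is very ample. The lines on $S$ are its $(-1)$-curves.
\item If $d=2$, then $|-K_S|$ gives a double cover of $\mathbb{P}^2$ branched along a smooth curve.
\item If $d=1$, then $|-2K_S|$ gives a double cover of a quadric cone, branched at the vertex and along a smooth curve missing it. The point over the vertex is the base point of the pencil $|-K_S|$, whose general member is smooth.
\end{itemize}

Let $X$ be a smooth projective surface. By a \emph{valuation} we mean $v=\ord_F$, where $F$ is a prime divisor on a surface $Y$ obtained from $X$ by a sequence of blow-ups of points. Its centre is the image of $F$ in $X$, and its log discrepancy is $A=A_X(v)=1+\ord_F(K_{Y/X})$. A pair $(X,D)$ is log canonical if and only if $v(D)\leq A_X(v)$ for all $v$.

In this section, $p$ is a closed point of the centre of $v$, and $C$ is a smooth irreducible curve through $p$. We set
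\[a=v(C),\qquad b=A-v(C),\qquad\mbox{so that}\quad A=a+b.\]
Let $\pi:X'\to X$ be the blow-up of distinct points of $C$, with exceptional divisor $G$, and let $C'$ be the proper transform of $C$. Then
\begin{equation}\label{crepant}
\begin{gathered}
K_{X'}+C'=\pi^*(K_X+C),\\
A_X(v)=A_{X'}(v)+v(G),\qquad v(C)=v(C')+v(G).
\end{gathered}
\end{equation}
In particular, $b$ is the same for $(X,C)$ and $(X',C')$.

The first lemma is inversion of adjunction on a smooth surface (cf. \cite[\S7]{K97}). We include the standard argument.

\begin{lemma}\label{lemma:adjunction}
If $\Omega$ is an effective divisor not containing $C$, then
\[v(\Omega)\leq b\,(\Omega\cdot C)_p.\]
In particular, $b\geq 0$.
\end{lemma}

\begin{proof}
The last assertion follows from the first by taking $\Omega$ through $p$. If the centre of $v$ is $C$, then both sides vanish. If it is another curve, then $b=1$ and the inequality is clear.

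Otherwise, $Y\to X$ factors through the blow-up $\pi:X'\to X$ of $p$, and we use induction on the number of blow-ups in $Y\to X$. Choose a point $q$ in the centre of $v$ on $X'$. It lies on the exceptional curve $E$. If $q\in C'$, then
\[v(\Omega)=v(\pi^*\Omega)\leq b\,(\pi^*\Omega\cdot C')_q=b\,(\Omega\cdot C)_p.\]
If $q\notin C'$, then $b=A_{X'}(v)$. Let $\Omega'$ be the proper transform of $\Omega$ and let $\mu=\mult_p\Omega=\Omega'\cdot E$. The induction hypothesis for the curve $E$ gives $v(\Omega')\leq (b-v(E))\mu$. Hence $v(\Omega)=v(\Omega')+\mu\, v(E)\leq b\mu\leq b\,(\Omega\cdot C)_p$.
\end{proof}

For a divisor $M$ on $X$, let $w(M)$ be the maximum of $\sum_i v(s_i)$ over all bases $\{s_i\}$ of $V=\mathrm{H}^0(X,M)$. Put $V^j=\{s\in V \mid v(s)\geq j\}$. At most $\dim V^j$ members of a basis lie in $V^j$, and some basis attains this bound for all $j$. Therefore, as in \cite[Lemma~2.2]{FO18},
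\begin{equation}\label{flag}
w(M)=\sum_{j\geq 1}\dim V^j.
\end{equation}
Note that $w(M)$ does not change when $M$ is pulled back to a blow-up of $X$.

\begin{lemma}\label{lemma:step}
If $M\cdot C\geq 0$, then
\[w(M)\leq w(M-C)+a\,h^0(X,M-C)+b\binom{M\cdot C+1}{2}.\]
Equality holds for $v=\ord_C$.
\end{lemma}

\begin{proof}
Let $U\subset V$ be the kernel of the restriction to $C$. By \eqref{flag},
\[w(M)=\sum_{j\geq 1}\dim (V^j\cap U)+\sum_{j\geq 1}\dim \left(V^j|_C\right).\]
Multiplication by the equation of $C$ identifies $\mathrm{H}^0(X,M-C)$ with $U$ and raises $v$ by $a$. So the first sum equals $w(M-C)+a\,h^0(X,M-C)$.

The dimension of $V^j|_C$ is the number of distinct vanishing orders $n$ at $p$ of its non-zero elements. Each such $n$ satisfies $0\leq n\leq M\cdot C$, and also $j\leq bn$ by Lemma~\ref{lemma:adjunction}. Counting the pairs $(j,n)$, we see that the second sum is at most $\sum_{n=0}^{M\cdot C}bn$. For $v=\ord_C$ we have $b=0$, so this bound is attained.
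\end{proof}

For a positive integer $m$, which we suppress from the notation along with $v$, set
\[W(M)=\frac{6}{m^3}\,w(mM).\]
We write $P\lesssim Q$ if $P\leq Q+\kappa A/m$ for a constant $\kappa$ independent of $m$ and $v$.

\begin{proposition}\label{proposition:main}
Suppose that $X$ is a del Pezzo surface. Let $M$ and $N$ be nef divisors with $M\sim_{\mathbb{Q}}N+\tau C$, where $\tau>0$ and $m\tau$ is an integer. Put $e=M\cdot C$ and $f=N\cdot C$. Then
\[W(M)\lesssim W(N)+\tau\left(M^2+M\cdot N+N^2\right)a+\tau\left(e^2+ef+f^2\right)b.\]
Moreover,
\begin{itemize}
\item if $N=0$, or if $N^2=0<f$, then $W(N)\lesssim 0$;
\item if $v=\ord_C$, so that $(a,b)=(1,0)$, then the displayed inequality also holds in the opposite direction.
\end{itemize}
The constants $\kappa$ depend only on $\tau$ and the intersection numbers of $M$, $C$ and $K_X$.
\end{proposition}

\begin{proof}
The divisors $M_j=mM-jC$ are nef for $0\leq j\leq m\tau$, and $M_{m\tau}\sim mN$ because $\operatorname{Pic}(X)$ has no torsion. Applying Lemma~\ref{lemma:step} to them in turn, we get
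\[w(mM)\leq w(mN)+a\sum_{j=1}^{m\tau}h^0(X,M_j)+b\sum_{j=0}^{m\tau-1}\binom{M_j\cdot C+1}{2},\]
with equality for $v=\ord_C$. Since $M_j-K_X$ is ample, $h^0(X,M_j)=1+\frac12M_j\cdot(M_j-K_X)$. Up to $O(m^2)$, the two sums are therefore
\begin{align*}
\frac{m^3}{2}\int_0^\tau (M-uC)^2\,du&=\frac{m^3\tau}{6}\left(M^2+M\cdot N+N^2\right),\\
\frac{m^3}{2}\int_0^\tau \big((M-uC)\cdot C\big)^2\,du&=\frac{m^3\tau}{6}\left(e^2+ef+f^2\right).
\end{align*}
The sums do not involve $v$, and $0\leq a,b\leq A$. This proves the inequality and its reverse.

If $N=0$, or if $N^2=0<f$, then $\mathrm{H}^0(X,mN-C)=0$; in the latter case this is because $(mN-C)\cdot N<0$. Lemma~\ref{lemma:step} then gives $w(mN)\leq b\binom{mf+1}{2}$, so $W(N)\lesssim 0$.
\end{proof}

Only finitely many sets of numerical data occur below. Hence $\kappa$ can always be taken to be an absolute constant, independent even of the surface.

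\begin{lemma}\label{lemma:delta}
Let $S$ be a smooth del Pezzo surface of degree $d$ and let $c>0$.
\begin{itemize}
\item If $W(-K_S)\lesssim cA$ for all $v$ and all even $m$, then $\delta(S)\geq 3d/c$.
\item If $W(-K_S)\gtrsim cA$ for one $v$ and all $m$, then $\delta(S)\leq 3d/c$.
\end{itemize}
\end{lemma}

\begin{proof}
By the definitions,
\[\frac{1}{\delta_m(S)}=\frac{m^2}{6\ell_m}\,\sup_v\frac{W(-K_S)}{A_S(v)}.\]
Since $\ell_m=\frac{d}{2}m(m+1)+1$, the first factor tends to $\frac{1}{3d}$.
\end{proof}

\section{K-semistable del Pezzo surfaces I}

\begin{theorem}\label{theorem:homogeneous}
We have $\delta(\mathbb{P}^2)=\delta(\mathbb{P}^1\times\mathbb{P}^1)=1$.
\end{theorem}

\begin{proof}
Let $p$ be a point in the centre of a valuation $v$. We apply Proposition~\ref{proposition:main} to the anticanonical divisor. On $\mathbb{P}^2$, take a line $C$ through $p$, with $\tau=3$ and $N=0$. Then
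\[W(-K_{\mathbb{P}^2})\lesssim 27a+27b=27A.\]
On $\mathbb{P}^1\times\mathbb{P}^1$, let $C$ and $C'$ be the two rulings through $p$, and take $\tau=2$ and $N=2C'$. Then
\[W(-K_{\mathbb{P}^1\times\mathbb{P}^1})\lesssim 2(8+4+0)a+2(4+4+4)b=24A.\]
Both inequalities can be reversed for $v=\ord_C$, so Lemma~\ref{lemma:delta} gives the result.
\end{proof}

\section{K-stable del Pezzo surfaces}

In this section $S$ is a smooth del Pezzo surface of degree $d\leq 6$, the point $p$ lies in the centre of a valuation $v$, and $m$ is even. We begin with the base of the induction.

\begin{lemma}\label{lemma:base}
If $d\leq 2$, then $W(-K_S)\lesssim 2dA$.
\end{lemma}

\begin{proof}
There is a smooth curve $C\in|-kK_S|$ through $p$ with $1\leq kd\leq 2$. Indeed, if $d=1$ and $p$ is the base point of $|-K_S|$, take a general member of this pencil. Otherwise, pull back by the double cover a general hyperplane section through the image of $p$. This section misses the vertex when $d=1$, and it is transversal to the branch curve by Bertini's theorem, so its preimage is smooth.

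Being ample, $C$ is connected, hence irreducible. Proposition~\ref{proposition:main} with $\tau=\frac1k$ and $N=0$ gives
\[W(-K_S)\lesssim \frac dk\,a+kd^2\,b\leq 2dA.\qedhere\]
\end{proof}

\begin{lemma}\label{lemma:line}
If $d=3,4,5,6$ and $p$ lies on a line, then $W(-K_S)\lesssim cA$ with $c=7,10,13,18$, respectively.
\end{lemma}

\begin{proof}
Let $C$ be a line through $p$. The divisor $R=-K_S-C$ is nef, since a line is cut out by hyperplanes. We have $-K_S\cdot R=d-1$, $R^2=d-3$ and $R\cdot C=2$. So Proposition~\ref{proposition:main} gives
\begin{equation}\label{line}
W(-K_S)\lesssim W(R)+(3d-4)a+7b.
\end{equation}
If $d=3$, then $W(R)\lesssim 0$ and we are done.

Let $d\geq 4$. We can present $S$ as the blow-up of points $P_1,\ldots,P_{9-d}$ of $\mathbb{P}^2$ so that $C$ is the proper transform of the line $P_1P_2$. To see this, contract $C$ first, so that it is an exceptional curve over $\mathbb{P}^2$, and then make a quadratic transformation centred at its image and two more of the points.

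Let $G$ be the sum of the exceptional curves over $P_1$, $P_2$ and the proper transforms of the lines $P_iP_j$ with $3\leq i<j\leq 9-d$. These are disjoint $(-1)$-curves, and each has intersection number $1$ with $C$. Let $\pi:S\to\bar S$ be their contraction. Then $\bar C=\pi(C)$ is smooth. By \eqref{crepant}, $R$ is the pull-back of $\bar R=-K_{\bar S}-\bar C$, and the pair $(\bar S,\bar C)$ has the same number $b$ as $(S,C)$. As $(G\cdot C)_p\leq 1$, Lemma~\ref{lemma:adjunction} yields
\[\bar a:=v(\bar C)=a+v(G)\leq a+b=A.\]
In particular $A_{\bar S}(v)\leq 2A$, so an inequality $\lesssim$ on $\bar S$ remains valid on $S$.

Now apply Proposition~\ref{proposition:main} to $\bar R\sim_{\mathbb{Q}}N+\tau\bar C$ at the point $\pi(p)$. In the table, $H$ is the class of a line of $\mathbb{P}^2$ or its pull-back to $\mathbb{F}_1$, and $\Gamma$ is a fibre of $\mathbb{F}_1\to\mathbb{P}^1$. The last column follows from the preceding one, \eqref{line} and $\bar a\leq a+b$.
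\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c|c}
d&\bar S&\bar C&\bar R&\tau&N&W(R)\lesssim&W(-K_S)\lesssim\\ \hline
4&\mathbb{P}^2&2H&H&\frac12&0&\frac12\bar a+2b&\frac{17}{2}a+\frac{19}{2}b\\
5&\mathbb{P}^1\times\mathbb{P}^1&(1,1)&(1,1)&1&0&2\bar a+4b&13a+13b\\
6&\mathbb{F}_1&H&H+\Gamma&1&\Gamma&4\bar a+7b&18a+18b
\end{array}
\]
This proves the lemma.
\end{proof}

\begin{lemma}\label{lemma:induction}
Suppose that $d\geq 3$ and that $p$ lies on no line. Then the blow-up $S'$ of $S$ at $p$ is a del Pezzo surface of degree $d-1$. If $W(-K_{S'})\lesssim(3d-5)A_{S'}(v)$, then
\[W(-K_S)\lesssim(3d-3)A_S(v).\]
\end{lemma}

\begin{proof}
Let $\sigma:S'\to S$ be the blow-up and $E$ its exceptional curve. The linear system of $-K_{S'}=\sigma^*(-K_S)-E$ is base point free and defines the projection from $p$. It contracts no curve, because no line passes through $p$. Hence $-K_{S'}$ is ample.

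The centre of $v$ on $S'$ meets $E$. We may thus apply Proposition~\ref{proposition:main} on $S'$ with $C=E$, $M=\sigma^*(-K_S)$, $N=-K_{S'}$ and $\tau=1$. Here $M^2=M\cdot N=d$, $N^2=d-1$, $e=0$ and $f=1$. Also $A_{S'}(v)=a+b$ and $A_S(v)=2a+b$. We obtain
\begin{align*}
W(-K_S)&\lesssim W(-K_{S'})+(3d-1)a+b\\
&\lesssim(6d-6)a+(3d-4)b\leq(3d-3)A_S(v).\qedhere
\end{align*}
\end{proof}

The next theorem contains the first statement of Main Theorem.

\begin{theorem}\label{theorem:stable}
If $2\leq d\leq 5$, then $W(-K_S)\lesssim(3d-2)A$ for every valuation. For $d=1,2,3,4,5$, the invariant $\delta(S)$ is at least
\[\frac32,\quad\frac32,\quad\frac97,\quad\frac65,\quad\frac{15}{13},\]
respectively.
\end{theorem}

\begin{proof}
For $d=2$ the first assertion is Lemma~\ref{lemma:base}. For $d=3,4,5$ it follows from Lemma~\ref{lemma:line} if $p$ lies on a line, and from Lemma~\ref{lemma:induction} and induction on $d$ if it does not. Lemma~\ref{lemma:delta} now gives $\delta(S)\geq\frac{3d}{3d-2}$ for $2\leq d\leq5$. For $d=1$, Lemmas~\ref{lemma:base} and~\ref{lemma:delta} give $\delta(S)\geq\frac32$.
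\end{proof}

\section{K-semistable del Pezzo surfaces II}

After Theorem~\ref{theorem:homogeneous}, one surface remains in the second statement of Main Theorem.

\begin{theorem}
The del Pezzo surface $S$ of degree $6$ has $\delta(S)=1$.
\end{theorem}

\begin{proof}
Let $p$ be a point in the centre of a valuation $v$, and let $m$ be even. If $p$ lies on a line, then $W(-K_S)\lesssim 18A$ by Lemma~\ref{lemma:line}. If not, then $W(-K_S)\lesssim 15A$ by Lemma~\ref{lemma:induction} and Theorem~\ref{theorem:stable}. Hence $\delta(S)\geq 1$.

Now let $v=\ord_C$ for a line $C$. Both applications of Proposition~\ref{proposition:main} in the proof of Lemma~\ref{lemma:line} have $\tau=1$, so they are valid for every $m$. Both can be reversed, since $v=\ord_C=\ord_{\bar C}$. Thus $W(-K_S)\gtrsim 14+4=18$, and $\delta(S)\leq 1$ by Lemma~\ref{lemma:delta}.
\end{proof}

\section{Non-K-semistable del Pezzo surfaces}

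The following theorem finishes the proof of Main Theorem. The two curves used in it, and the bounds, are those of \cite{PW18}.

\begin{theorem}
We have $\delta(\mathbb{F}_1)\leq\frac67$. The del Pezzo surface $S$ of degree $7$ has $\delta(S)\leq\frac{21}{25}$.
\end{theorem}

\begin{proof}
In both cases we take $v=\ord_C$, so that $A=1$, and use the reverse inequality of Proposition~\ref{proposition:main} for all $m$.

On $\mathbb{F}_1$, let $C$ be the $(-1)$-curve and $\Gamma$ a fibre. Since $-K_{\mathbb{F}_1}\sim 3\Gamma+2C$, we get
\[W(-K_{\mathbb{F}_1})\gtrsim 2(8+6+0)=28.\]

The surface $S$ is the blow-up of $\mathbb{P}^2$ at two points. Let $C$ be the proper transform of the line joining them and $H$ the pull-back of a line. Then $-K_S\sim 2H+C$. Applying the proposition on $S$ with $\tau=1$, and then on $\mathbb{P}^2$ with $\tau=2$, we get
\[W(-K_S)\gtrsim (7+6+4)+W(2H)\gtrsim 17+8=25.\]
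Lemma~\ref{lemma:delta} gives $\delta(\mathbb{F}_1)\leq\frac{24}{28}$ and $\delta(S)\leq\frac{21}{25}$.
\end{proof}

\end{document}
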